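# Hodge decompositions beyond $C_\infty$-algebras: $E_3$ suffices and $E_2$ does not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamilton and Lazarev proved that the bar, Hochschild and cyclic complexes of a $C_\infty$-algebra over a ring containing $\mathbb Q$ have Hodge decompositions. We prove this under a weaker hypothesis and determine how much commutativity is needed. For $E_3$-algebras all three complexes split naturally at chain level, both rationally and over $\mathbb Z_{(p)}$, where the weights are taken modulo $p-1$. For $E_2$-algebras the bar complex still splits fully, and the other two split by parity. An explicit example shows that parity cannot be refined. We also split the topological Hochschild homology of $p$-local $E_3$-ring spectra into $p-1$ summands.

## 1. Introduction

### 1.1 Setting

Let $K$ be a commutative ring. As in [HL], algebras are $\mathbb Z$-graded, free as graded $K$-modules, and not necessarily unital. We use homological grading and suppress Koszul signs.

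For an $A_\infty$-algebra $V$, let $W$ be its suspension and let $TW=\bigoplus_{n\ge0}W^{\otimes n}$ be its bar coalgebra. The bar complex $B(V)$ and the Hochschild complex $C(V)$ are the module $\bigoplus_{n\ge1}W^{\otimes n}$ with the differentials $b'$ and $b$ respectively. The cyclic bicomplex is
$$CC(V):\qquad C\xleftarrow{\,1-t\,}B\xleftarrow{\,N\,}C\xleftarrow{\,1-t\,}B\xleftarrow{\,N\,}\cdots ,$$
totalized by direct sums. Up to shift, the complexes in the main theorems of [HL] are the duals of these. Let $F_n$ denote the words of length at most $n$.

The Eulerian idempotents $e_n^{(i)}\in\mathbb Q[S_n]$ project a free associative algebra onto the symmetrized products of $i$ Lie elements. Here $1\le i\le n$, apart from $e_0^{(0)}=1$. We let them act on $W^{\otimes n}$ by transposition. For $q\ge0$ and $j\in\mathbb Z/q$ put
$$e_n^{[j]}=\sum_{i\equiv j\ (\mathrm{mod}\ q)}e_n^{(i)},\qquad\text{where }\mathbb Z/0=\mathbb Z.$$

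**Definition.** Suppose that the denominators of all the $e_n^{[j]}$ are invertible in $K$.

- A *Hodge decomposition mod $q$* of $B(V)$ is a splitting into subcomplexes $B^{(j)}$, $j\in\mathbb Z/q$, whose projectors preserve each $F_n$ and induce $e_n^{[j]}$ on $F_n/F_{n-1}$.
- For $C(V)$ the definition is the same, with $1\otimes e_{n-1}^{[j]}$ in place of $e_n^{[j]}$.
- For $CC(V)$ it is a pair of such splittings with $(1-t)B^{(j)}\subset C^{(j)}$ and $NC^{(j)}\subset B^{(j+1)}$.

In the last case $CC(V)$ is the direct sum of the bicomplexes
$$\Gamma_j=\big(C^{(j)}\leftarrow B^{(j)}\leftarrow C^{(j-1)}\leftarrow B^{(j-1)}\leftarrow\cdots\big).$$
The kernel and cokernel of $1-t$ split as well, and so do all the dual complexes. If $V$ is unital, then $B(V)$ is acyclic, and Connes' exact sequence splits into the sequences
$$\cdots\to HH_n^{(j)}\to HC_n^{(j)}\to HC_{n-2}^{(j-1)}\to HH_{n-1}^{(j)}\to\cdots .$$

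We consider three cases. In each, $K$ is an algebra over a ring $K_0$, and $k$ is an auxiliary integer.

| Case | $K_0$ | $q$ | $k$ |
|---|---|---|---|
| I | $\mathbb Q$ | $0$ | any $k\ge2$ |
| II | $\mathbb Z_{(p)}$, $p$ an odd prime | $p-1$ | a primitive root $k\ge 2$ mod $p$ |
| III | $\mathbb Z[1/2]$ | $2$ | $-1$ |

In every case,
$$k^i-k^{i'}\text{ is a unit of }K_0\text{ whenever }i\not\equiv i'\pmod q.\tag{1}$$

By an *$E_n$-algebra* we mean an algebra over the McClure–Smith operad $\mathcal S_n$, with or without its arity-zero operation. Over $\mathbb Z$, this operad is quasi-isomorphic to the chains on the little $n$-cubes operad [MS, §3]. It contains the associative operad, so $E_n$-algebras are dg algebras.

### 1.2 Previous results

For commutative algebras over $\mathbb Q$, the decomposition is due to Gerstenhaber–Schack [GS1] and Loday [Lo]. Hamilton and Lazarev [HL, §§7–8] proved that $CC(V)$ has a Hodge decomposition with $q=0$ for every $C_\infty$-algebra $V$ over $K\supset\mathbb Q$. Ginot [Gi] treated $C_\infty$-algebras with coefficients. The grouping of weights modulo $p-1$ in characteristic $p$ goes back to [GS2]; see also [Gi]. Pirashvili [Pi] treated higher Hochschild homology of commutative algebras.

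In the Koszul dual setting, Hess [He] constructed integral power maps, and Berest–Ramadoss–Zhang [BRZ] studied the rational decomposition. Both use a cocommutative and coassociative Hopf structure. For $E_\infty$-ring spectra, $THH$ has Adams operations [MSV] and a Hodge filtration [Gl].

In characteristic zero, the operad map $E_1\to E_n$ is formal for $n\ge3$ [TW, FW]. So a rational $E_3$-algebra is equivalent, as an $A_\infty$-algebra, to a commutative one. This gives no $p$-local information. The map $E_1\to E_2$ is not formal [TW], but that alone does not decide whether Hodge decompositions exist for $E_2$-algebras.

### 1.3 Results

A *$k$-fold multiplication* on $V$ is a dg coalgebra map $\phi:(TW)^{\otimes k}\to TW$ whose restriction to each of the $k$ factors is the identity. It is *cyclic* if it is invariant under cyclic rotation of the factors. No associativity is required. For $k=2$ and $V$ a dg algebra, a multiplication is a Hirsch algebra structure [Ka].

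**Theorem A.** *In Cases I and II, let $V$ be an $A_\infty$-algebra with a $k$-fold multiplication. Then $B(V)$ has a Hodge decomposition mod $q$. If the multiplication is cyclic, so does $CC(V)$. These decompositions are natural in $(V,\phi)$.*

A $C_\infty$-algebra is an $A_\infty$-algebra for which the shuffle product is a 2-fold multiplication. For this multiplication, Case I gives exactly the decompositions of [HL].

**Theorem B.** *Let $A$ be an $E_3$-algebra.*

1. *For each $k\ge2$ invertible in $K$, the algebra $A$ has a natural cyclic $k$-fold multiplication. Hence, in Cases I and II, $CC(A)$ has a natural Hodge decomposition mod $q$. For commutative $A$ it is the classical one.*
2. *The resulting Adams operations $\Psi^k$ on bar, Hochschild and cyclic homology are independent of the choices in the construction, and $\Psi^k\Psi^l=\Psi^{kl}$. The decomposition of homology is independent of these choices and of $k$.*

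**Theorem C.**

1. *In Cases I and II, $B(A)$ has a natural Hodge decomposition mod $q$ for every $E_2$-algebra $A$.*
2. *If $1/2\in K$, then $CC(A)$ has a natural Hodge decomposition mod $2$ for every $E_2$-algebra $A$.*
3. *Over every field $K$ there is an $E_2$-algebra $A$ for which $H_*(A)\to HH_*(A)$ is not injective. If $\operatorname{char}K\ne2,3$, then $C(A)$ has no Hodge decomposition mod $q$ for any $q\notin\{1,2\}$, natural or otherwise.*

**Theorem D.** *Let $p$ be an odd prime and $k\ge 2$ a primitive root mod $p$. For $p$-local $E_3$-ring spectra $A$ there is a natural self-map $\psi$ of $THH(A)$, which is the $k$-th Adams operation when $A$ is $E_\infty$. There is a natural splitting*
$$THH(A)\simeq\bigoplus_{j\in\mathbb Z/(p-1)}THH^{(j)}(A).$$
*The homotopy of the $j$-th summand consists of the classes killed by a product of factors $\psi-k^i$ with $i\equiv j$.*

The existence statement in Case I of Theorem B follows, up to quasi-isomorphism, from [FW]. Our proof does not use formality. To my knowledge, the following are new:

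- Theorem A without associativity;
- the $p$-local statements for $E_3$-algebras and $E_3$-ring spectra;
- the complete answer for $E_2$-algebras in Theorem C, already over $\mathbb Q$.

**Sharpness.** The modulus $p-1$ cannot be refined. The coefficient of the identity permutation in $\sum_i x^ie_p^{(i)}$ is $x(x+1)\cdots(x+p-1)/p!$, and the numerator is congruent to $x^p-x$ mod $p$. So the $e_p^{[j]}$ are $p$-integral only if $q$ divides $p-1$.

For a noncommutative ungraded algebra there is no decomposition with $q\neq1$. Indeed, the commutator is a nonzero component of the differential from weight 2 to weight 1 in $B$, and from weight 1 to weight 0 in $C$.

Thus, over a field of characteristic different from 2, the finest decompositions that exist for all algebras of each type are as follows. "Full" means $q=0$ in characteristic zero and $q=p-1$ in characteristic $p$.

| | Bar complex | Hochschild and cyclic complexes |
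|---|---|---|
| $E_1$ | none | none |
| $E_2$ | full | mod 2 |
| $E_n$, $n\ge3$ | full | full |

## 2. Proof of Theorem A

We use the dual description of [HL, §§3, 6 and Appendix A], which works over any $K$. Put $U=W^*$ and
$$R=(TW)^*=\prod_{n\ge0}U^{\otimes n}.$$
Tensor products on this side are completed and maps are continuous. Such maps are exactly the transposes of maps between the original free modules.

The algebra $R$ is a dg algebra, with differential $m$ and augmentation ideal $R_+$. Let $d:R\to\Omega=R\otimes U\otimes R$ be the universal derivation, taken in degree zero. Extend $m$ to $\Omega$ so that it commutes with $d$. Put $\Omega_\natural=\Omega/[R,\Omega]\cong dU\otimes R$. Then
$$B(V)^*=R_+,\qquad C(V)^*=\Omega_\natural,\qquad N^*=d,\qquad(1-t)^*=\beta,$$
where $\beta(dx\cdot y)=[x,y]$ for $x,y\in R$.

**Lemma 1.** *Let $V,V'$ be $A_\infty$-algebras. A map $\phi:(TW)^{\otimes k}\to TW'$ of coaugmented dg coalgebras naturally induces a chain map $\psi:B(V)\to B(V')$. If $\phi$ is cyclically invariant, it also induces a chain map $\tilde\psi:C(V)\to C(V')$, and*
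$$\tilde\psi\,(1-t)=(1-t)\,\psi,\qquad \psi N=k\,N\tilde\psi.\tag{2}$$

*Proof.* Let $\Delta:R'\to R^{\otimes k}$ be the dg algebra map dual to $\phi$, and let $\mu:R^{\otimes k}\to R$ be the product. Put $s=\mu\Delta$, and let $\psi$ be the transpose of its restriction to augmentation ideals.

Now suppose $\tau\Delta=\Delta$, where $\tau(x_1\otimes\cdots\otimes x_k)=x_k\otimes x_1\otimes\cdots\otimes x_{k-1}$. Consider the $R^{\otimes k}$-bimodule $M=\Omega\otimes R^{\otimes(k-1)}$ and the derivation $d_1=d\otimes1:R^{\otimes k}\to M$. Define
$$\bar\mu:M\to\Omega_\natural,\qquad\omega\otimes r_2\otimes\cdots\otimes r_k\mapsto\omega r_2\cdots r_k.$$
In $\Omega_\natural$ we have $\omega x_1r_2x_2\cdots r_kx_k=x_k\omega x_1r_2\cdots x_{k-1}r_k$. That is,
$$\bar\mu(\zeta X)=\bar\mu(\tau(X)\zeta)\qquad(\zeta\in M,\ X\in R^{\otimes k}).$$

Regard $M$ as an $R'$-bimodule through $\Delta$. The derivation $d_1\Delta$ induces a bimodule map $\Omega'\to M$. Its composite with $\bar\mu$ kills $[R',\Omega']$, because $\tau\Delta=\Delta$. We obtain
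$$\tilde s:\Omega'_\natural\to\Omega_\natural,\qquad\tilde s(dx\cdot y)=\bar\mu(d_1\Delta x\cdot\Delta y).$$
This is a chain map, since all the maps used commute with the differentials. Let $\tilde\psi$ be its transpose.

The Leibniz rule gives $d\mu(X)=\sum_{j=0}^{k-1}\bar\mu\, d_1(\tau^jX)$ in $\Omega_\natural$. Hence $ds=k\tilde sd$.

For pure tensors $X,Y$ we have
$$\beta\bar\mu(d_1X\cdot Y)=[x_1,\ y_1x_2y_2\cdots x_ky_k]=\mu(XY)-\mu(Y\cdot\tau^{-1}X).$$
Taking $X=\Delta x$ and $Y=\Delta y$ gives $\beta\tilde s=s\beta$. Transposing these two identities gives (2). ∎

Put $\lambda_n^k=\sum_ik^ie_n^{(i)}$.

**Lemma 2.** *If $\phi$ is a $k$-fold multiplication, then $\psi$ preserves $F_n$ and induces $\lambda_n^k$ on $F_n/F_{n-1}$. If $\phi$ is cyclic, then $\tilde\psi$ preserves $F_n$ and induces $1\otimes\lambda_{n-1}^k$.*

*Proof.* Let $\Delta_0:R\to R^{\otimes k}$ be the algebra map with
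$$\Delta_0u=\sum_j1\otimes\cdots\otimes u\otimes\cdots\otimes1\qquad(u\in U).$$
Since $\phi$ is the identity on each factor, $\Delta u-\Delta_0u$ has total length at least 2. So, modulo longer words,
$$s(y)\equiv\mu\Delta_0(y),\qquad\tilde s(du\cdot y)\equiv du\cdot\mu\Delta_0(y).$$

On words of length $n$, the operator $\mu\Delta_0$ is given by a fixed element of $\mathbb Z[S_n]$. We identify it in an ungraded free associative algebra over $\mathbb Q$. There $\mu\Delta_0(x^i)=k^ix^i$ for each Lie element $x$, and such powers span the symmetrized products of $i$ Lie elements. So the element is $\lambda_n^k$. ∎

We will not need the operators to be diagonalizable. We read off their eigenvalues from the associated graded, as Aguiar and Lauve [AL] do for connected Hopf algebras, and take generalized eigenspaces.

**Lemma 3.** *Assume Case I, II or III.*

1. *Let $\psi$ be an endomorphism of a $K$-module $X$ such that each element is killed by a product of factors $\psi-k^i$, $i\ge0$. Let $X^{(j)}$ consist of the elements killed by such a product with all $i\equiv j\pmod q$. Then $X=\bigoplus_jX^{(j)}$.*
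2. *A filtered chain endomorphism $\psi$ of $B(V)$, or $\tilde\psi$ of $C(V)$, with associated graded as in Lemma 2 determines a Hodge decomposition mod $q$. If both are given and satisfy (2), they determine one of $CC(V)$.*

*Proof.* By (1), products of factors $x-k^i$ taken from different residue classes of $i$ are comaximal in $K_0[x]$. Part 1 is then the Chinese remainder theorem.

For part 2, note that $\prod_{i=0}^n(\lambda_n^k-k^i)=0$ in $\mathbb Z[S_n]$. Thus $\prod_{i=0}^n(\psi-k^i)^n$ kills $F_n$, and part 1 applies. The summands are subcomplexes.

On $F_n$ the $j$-th projector is $P_j(\psi)$ for a polynomial $P_j\in K_0[x]$ given by the Chinese remainder theorem. For $0\le i\le n$, the value $P_j(k^i)$ is 1 if $i\equiv j$ and 0 otherwise. So the projector preserves $F_n$ and induces $P_j(\lambda_n^k)=e_n^{[j]}$. In particular $e_n^{[j]}\in K_0[S_n]$. The same argument applies to $\tilde\psi$.

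Finally, (2) gives
$$(\tilde\psi-k^i)(1-t)=(1-t)(\psi-k^i),\qquad(\psi-k^{i+1})N=kN(\tilde\psi-k^i).$$
So $1-t$ preserves weights and $N$ raises them by one. ∎

Lemmas 1–3 prove Theorem A. If $\phi$ is the shuffle product and $k=2$, then $\Delta=\Delta_0$, and $s,\tilde s$ are the operators with the same names in [HL, §7]. An even grading on $K$, which [HL] allows, changes nothing in this section.

We write $\Psi^k$ for $\psi$ on $B$ and for $\tilde\psi$ on $C$. On $CC$ we let $\Psi^k$ be $k^r\tilde\psi$ on column $2r$ and $k^r\psi$ on column $2r+1$. By (2) this is a chain map, and its weight $j$ summand is $\Gamma_j$.

## 3. Proof of Theorem B

Let $\mathcal P=\mathcal S_3\otimes K$, including the unit $1\in\mathcal P(0)$. We construct the multiplication inside this operad. The resulting identities involve only positive arities, so they also hold in nonunital algebras.

### 3.1 A connectivity estimate

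Let $\sigma_i:\mathcal P(n)\to\mathcal P(n-1)$ insert the unit in the $i$-th input, and put $\mathcal N(n)=\bigcap_{i=1}^n\ker\sigma_i$. The next estimate is the familiar vanishing line from the theory of spaces of knots [Si].

**Lemma 4.** $H_r(\mathcal N(n))=0$ *for $r<n$.*

*Proof.* The associative product and its unit make $\mathcal P(\bullet)$ a cosimplicial chain complex, by the formulas of the Hochschild cochain complex. The codegeneracies are the $\sigma_i$. The normalized part of a cosimplicial module is a natural direct summand, so normalization commutes with homology. Hence $H_*(\mathcal N(n))$ is the intersection of the kernels of the $\sigma_i$ on $H_*(\mathcal P(n))$.

By Cohen's theorem [Co], $H_*(\mathcal P(n))$ is the multilinear part of the free Poisson algebra with bracket of degree 2. It is a direct sum over partitions of $\{1,\dots,n\}$. Each summand is spanned by products of Lie words, one word for each block. A partition with $a$ blocks contributes in degree $2(n-a)$.

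Brackets with the unit vanish. So $\sigma_i$ kills the summands in which $\{i\}$ is not a block, and it is injective on the sum of the others. The common kernel therefore comes from partitions without singletons. These have $a\le n/2$, and so lie in degree at least $n$. ∎

### 3.2 Existence

Coaugmented dg coalgebra maps $(TW)^{\otimes k}\to TW$ correspond to twisting cochains. These are the elements $f$ of degree $-1$ in the convolution dg algebra $\operatorname{Hom}((TW)^{\otimes k},A)$ that vanish on $1$ and satisfy $Df+f^2=0$.

Let $\mathbf n=(n_1,\dots,n_k)$ have sum $n\ge1$, which we call the arity. An element of $\mathcal P(n)_r$ defines a natural map
$$W^{\otimes n_1}\otimes\cdots\otimes W^{\otimes n_k}\to A$$
of degree $r-n$. Let $\mathcal A=\prod_{\mathbf n}\mathcal P(n)$, graded in this way.

When $A$ is free on countably many generators, $\mathcal A$ embeds in the convolution algebra as a dg subalgebra. This makes $\mathcal A$ a dg algebra that maps to the convolution algebra of every $A$. The group $\mathbb Z/k$ acts on it by dg algebra automorphisms, rotating the factors.

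The product adds arities. The differential is $D=\partial+\sum_j\delta_j$. Here $\partial$ is the differential of $\mathcal P$ and preserves arity. The operator $\delta_j$ multiplies adjacent inputs in the $j$-th group and raises arity by one.

Let $\iota_j\in\mathcal A$ be the canonical twisting cochain of the $j$-th factor, and put $\iota=\sum_j\iota_j$. Then
$$\kappa:=D\iota+\iota^2=\sum_{i<j}[\iota_i,\iota_j].$$
The nonzero components of $\kappa$ are, up to sign, the commutator in $\mathcal P(2)$, which lies in $\mathcal N(2)$.

Let $\mathcal M\subset\mathcal A$ consist of the families $g$ such that

- $g_{\mathbf n}\in\mathcal N(n)$ for all $\mathbf n$, and
- $g_{\mathbf n}=0$ unless at least two of the $n_j$ are positive.

This submodule contains $\kappa$, and it is closed under products, $\partial$ and $\mathbb Z/k$.

It is also closed under $\delta_j+[\iota_j,-]$, which is the Hochschild coboundary in the $j$-th group of inputs. To see this, insert a unit in the coboundary of $g\in\mathcal M$. If the unit is in another group, every term vanishes. If it is in the $j$-th group, the two terms in which it is multiplied cancel, and the others vanish.

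Consequently, for $f=\iota+g$ with $g\in\mathcal M$ of degree $-1$, the curvature
$$\Theta=Df+f^2=\kappa+Dg+[\iota,g]+g^2$$
lies in $\mathcal M$. It satisfies $D\Theta+[f,\Theta]=0$.

Start with $g=0$ and $n=2$. Suppose that $g$ is $\mathbb Z/k$-invariant and that $\Theta$ vanishes in arities below $n$. The arity $n$ part of the last identity is $\partial\Theta_n=0$. Since $\Theta$ has degree $-2$, the components of $\Theta_n$ are cycles in $\mathcal N(n)_{n-2}$.

By Lemma 4, $\Theta_n=-\partial h$ for some $h\in\mathcal M$ of arity $n$. Since $k$ is invertible, we may average $h$ and so make it invariant. Replacing $g$ by $g+h$ removes the curvature in arity $n$ and does not affect lower arities.

In the limit we obtain an invariant twisting cochain in $\iota+\mathcal M$. Call any such cochain *normalized*. It restricts to $\iota_j$ on the $j$-th factor, so it defines a natural cyclic $k$-fold multiplication.

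The components of $g$ have positive operadic degree $n-1$. They therefore act by zero on a commutative algebra, and there the multiplication is the iterated shuffle product. With Theorem A, this proves part 1.

### 3.3 Independence of choices

Let $f^0,f^1$ be normalized twisting cochains. Let $\Lambda$ be the algebra of normalized cochains on the 1-simplex. It has basis $\epsilon_0,\epsilon_1,\eta$, where $1=\epsilon_0+\epsilon_1$ and $\eta$ is a cycle of degree $-1$. The two evaluations $\Lambda\to K$ have common kernel $K\eta$.

The element $f^0\otimes\epsilon_0+f^1\otimes\epsilon_1$ lies in $\iota\otimes1+\mathcal M\otimes\Lambda$. Its curvature lies in $\mathcal M\otimes\Lambda$ and is killed by both evaluations, so it lies in $\mathcal M\otimes\eta$.

Repeat the induction of §3.2 with corrections of the form $h\otimes\eta$. The obstructions now lie in $H_{n-1}(\mathcal N(n))$, which also vanishes by Lemma 4. We obtain an invariant twisting cochain $(TW)^{\otimes k}\to A\otimes\Lambda$ whose evaluations are $f^0$ and $f^1$.

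Let $X$ stand for $B$, $C$ or $CC$. By Lemma 1 there is a chain map $X(A)\to X(A\otimes\Lambda)$ whose composites with the evaluations are the two versions of $\Psi^k$.

The algebra map $A\to A\otimes\Lambda$ is a chain homotopy equivalence. Filtering by length and by columns shows that it induces a quasi-isomorphism on $X$. Both evaluations are left inverse to it, so they agree on homology. Thus $\Psi^k$ on homology does not depend on $f$. Neither does its decomposition into generalized eigenspaces.

### 3.4 Composition and independence of $k$

Let $\phi_k,\phi_l$ come from normalized cochains $f_k=\iota+g_k$ and $f_l=\iota+g_l$. Consider $\phi=\phi_k\circ\phi_l^{\otimes k}$. Label its factors $(a,c)$, meaning input $c$ of the $a$-th copy of $\phi_l$. Order them by putting $(a,c)$ in position $a+k(c-1)$.

Rotation of these $kl$ positions sends $(a,c)$ to $(a+1,c)$ for $a<k$, and $(k,c)$ to $(1,c+1)$. This is a rotation inside one block followed by a rotation of the blocks. So $\phi$ is cyclic.

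Its twisting cochain is $\iota\circ\phi_l^{\otimes k}+g_k\circ\phi_l^{\otimes k}$. The first term is a sum of copies of $f_l$, one for each block. The second vanishes unless two blocks are nonempty. It also vanishes if some input is a unit: since $g_l$ kills units, that unit remains a letter in every output word of $\phi_l$, and is then killed by $g_k$. So $\phi$ is normalized.

On the dual side, write $x_{ac}$ for the tensor factors of $\Delta_l^{\otimes k}\Delta_k(x)$. Since $\Delta_l$ is multiplicative,
$$s_ls_k(x)=\sum\prod_{c}\prod_ax_{ac}.$$
Likewise $\tilde s_l\tilde s_k(dx\cdot y)$ is $\sum\prod_c\prod_ax_{ac}y_{ac}$ with $d$ applied to $x_{11}$. These are the operators attached to $\phi$. By §3.3, $\Psi^k\Psi^l=\Psi^{kl}$ on homology.

Finally, let $k,l$ be two choices in Case I, or two choices in Case II. Let $P,P'$ be the corresponding projectors onto weight $j$. They commute on homology, because $\Psi^k$ and $\Psi^l$ do. Hence $(P-P')^3=P-P'$ on homology. At chain level, $P-P'$ lowers length, so it is locally nilpotent. Therefore $P=P'$ on homology. ∎

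## 4. Proof of Theorem C, parts 1 and 2

An $\mathcal S_2$-algebra is a homotopy Gerstenhaber algebra. Its braces make the bar coalgebra $TW$ a dg bialgebra, naturally in $A$; see [GV], [MS, §4] and [Ka, §3]. The iterated product is a $k$-fold multiplication, so Theorem A gives part 1.

For part 2, the bialgebra $TW$ is conilpotent and therefore has an antipode. Its transpose $S:R\to R$ is an anti-homomorphism of dg algebras, and $S(u)\equiv-u$ modulo longer words for $u\in U$. Extend it to $\Omega$ by
$$S(x\,dy\,z)=S(z)\,dS(y)\,S(x).$$
This descends to a chain map on $\Omega_\natural$.

Put $s=S$ on $R_+$ and $\tilde s=-S$ on $\Omega_\natural$. Then $ds=-\tilde sd$, and
$$\beta\tilde s(dx\cdot y)=-[Sx,Sy]=S[x,y]=s\beta(dx\cdot y).$$
So the transposes satisfy (2) with $k=-1$.

The associated graded of $s$ is the anti-automorphism given by $u\mapsto-u$. It sends the $i$-th power of a Lie element to $(-1)^i$ times that power, so it acts by $\lambda_n^{-1}=\sum_i(-1)^ie_n^{(i)}\in\mathbb Z[S_n]$. Also $\tilde s(du\cdot y)\equiv du\cdot S(y)$ modulo longer words. Lemma 3 in Case III now applies. ∎

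## 5. Proof of Theorem C, part 3

### 5.1 The algebra

Identify $\mathbb Z/4$ with $\{1,2,3,4\}$. An *arc* is one of the twelve cyclic intervals
$$1,\ 2,\ 3,\ 4,\quad12,\ 23,\ 34,\ 41,\quad123,\ 234,\ 341,\ 412.$$
Let $H$ be the free associative $K$-algebra on degree zero generators $x_I$, one for each arc. Put $x_\emptyset=1$, and make $H$ a bialgebra by deconcatenation:
$$\Delta_Hx_I=\sum_{I=JL}x_J\otimes x_L.$$
For example, $\Delta_Hx_{41}=x_{41}\otimes1+x_4\otimes x_1+1\otimes x_{41}$. The bialgebra is $\mathbb N^4$-graded by the occurrences of the four letters.

Let $A$ be the cobar construction of $H$. Thus $A_{-n}=H_+^{\otimes n}$, and the differential $A_{-1}\to A_{-2}$ is, up to sign, the reduced coproduct $\bar\Delta$.

The cobar construction of any bialgebra is an $E_2$-algebra [Ka]. Indeed, it is the normalized complex of the operad with multiplication $n\mapsto H^{\otimes n}$ [Me], and every such complex is a homotopy Gerstenhaber algebra [GV].

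Consider
$$\xi=\sum_Ix_I\otimes x_{I^c}\in A_{-2},$$
where $I^c$ is the complementary arc. It is a cycle, because $(\bar\Delta\otimes1)\xi$ and $(1\otimes\bar\Delta)\xi$ are both the sum over partitions into three arcs listed in cyclic order.

### 5.2 The class of $\xi$ is nonzero in $H_*(A)$

Suppose that $\bar\Delta u=\xi$. We may take $u$ of multidegree $(1,1,1,1)$. It is then a combination of monomials $x_{I_1}\cdots x_{I_r}$, with $r=2,3,4$, whose arcs partition $\mathbb Z/4$.

**Step 1.** Fix a letter $i$ and a monomial $v$ that contains each other letter once and has at least two factors. Both $x_i\otimes v$ and $v\otimes x_i$ have coefficient zero in $\bar\Delta u$.

Monomials of $u$ that have $x_i$ as a factor contribute equally to these two coefficients. The only other contribution to the first comes from attaching $i$ to the arc of $v$ that begins at $i+1$. The only other contribution to the second comes from attaching $i$ to the arc that ends at $i-1$. So these two monomials have equal coefficients in $u$.

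In other words, a coefficient of $u$ is unchanged when the boundary between two adjacent arcs moves by one step, provided all arcs stay nonempty.

These moves connect all two-factor monomials. Call their common coefficient $c_2$. The three-factor monomials fall into two classes, according to whether $(I_1,I_2,I_3)$ is in positive or negative cyclic order. Call the two coefficients $c_+$ and $c_-$.

**Step 2.** The coefficient of $x_1\otimes x_{234}$ gives
$$2c_2=1.\tag{3}$$
The coefficient of $x_1\otimes x_{23}x_4$ receives contributions from $x_{123}x_4$, $x_1x_{23}x_4$, $x_{23}x_1x_4$ and $x_{23}x_4x_1$. Hence $c_2+2c_++c_-=0$. Similarly, the coefficient of $x_1\otimes x_4x_{23}$ gives $c_2+c_++2c_-=0$. So $c_+=c_-=:c_3$, and
$$c_2+3c_3=0.\tag{4}$$

**Step 3.** Define linear functionals $\alpha,\gamma$ on $H$ by
$$\alpha(x_1x_3)=\gamma(x_2x_4)=1,\qquad\alpha(x_3x_1)=\gamma(x_4x_2)=-1,$$
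each being zero on all other monomials. Put $\chi=\alpha\otimes\gamma-\gamma\otimes\alpha$. Then $\chi(\xi)=0$, and $\chi$ is invariant under the rotation $i\mapsto i+1$. We evaluate $\chi\bar\Delta$ on monomials.

- A four-factor monomial is a product of primitive elements. Its coproduct is symmetric, so it gives $0$.
- A monomial containing an arc of length three gives $0$, since every term of its coproduct contains an arc of length at least two.
- The monomial $x_{12}x_{34}$ gives $1$, from the term $x_1x_3\otimes x_2x_4$. So do its three rotations.
- An ordering of $x_{12},x_3,x_4$ gives $1$ if $x_{12}$ is first or last, and $-1$ if it is in the middle. The six orderings give $2$ in total, and the same holds for each of the three rotations.

Therefore
$$4c_2+8c_3=0.\tag{5}$$
By (3), the integer 2 is invertible in $K$. Then (4) and (5) force $c_3=c_2=0$, which contradicts (3). So $\xi$ is not a boundary in $A$.

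### 5.3 The class of $\xi$ is zero in $HH_*(A)$

For $h\in H_+=A_{-1}$, let $w(h)\in W$ be its suspension, which has degree zero. Let $b_1,b_2$ be the components of the bar differential. Writing $\bar\Delta h=\sum h'\otimes h''$, choose the overall sign of $w$ so that
$$b_1w(h)=-\sum b_2(w(h'),w(h'')).\tag{6}$$
On degree zero letters the Hochschild differential has no signs:
$$\begin{aligned}b(w_0,\dots,w_r)={}&\sum_i(\dots,b_1w_i,\dots)+\sum_{i<r}(\dots,b_2(w_i,w_{i+1}),\dots)\\&+(b_2(w_r,w_0),w_1,\dots,w_{r-1}).\end{aligned}$$
The last term is omitted when $r=0$. Put
$$y=\sum\big(w(x_{I_0}),\dots,w(x_{I_r})\big)\in F_4C(A).$$
The sum runs over all partitions of $\mathbb Z/4$ into at least two arcs, listed in cyclic order with $1\in I_0$.

By (6), the terms of $by$ are indexed by such a partition together with a marked ordered pair of consecutive arcs. Each occurs once with sign $+$, from applying $b_2$ to the marked pair. If there are at least three arcs, it also occurs once with sign $-$, from applying $b_1$ to the union of the marked pair. Only the partitions into two arcs remain, so
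$$by=\sum_Ib_2\big(w(x_I),w(x_{I^c})\big).$$
Up to sign, this is the suspension of $\xi$. Hence $H_*(A)\to HH_*(A)$ is not injective.

### 5.4 Parity cannot be refined

Assume $\operatorname{char}K\ne2,3$. For nonempty $J\subset\{1,2,3,4\}$, let $p_J=\prod_{j\in J}x_j$, with the factors in increasing order. Then $\bar\Delta p_J=\sum p_{J'}\otimes p_{J''}$, summed over ordered partitions of $J$ into two nonempty sets. Put
$$z=\sum\big(w(p_{J_0}),\dots,w(p_{J_r})\big),$$
summed over all ordered set partitions of $\{1,2,3,4\}$ with $1\in J_0$, including the partition with one block. The cancellation in §5.3 is now complete, so $bz=0$.

Let $y'=y-z/6$. Then $by'=by$. The length four part of $y'$ is killed by $1\otimes e_3^{(3)}$, because $e_3^{(3)}$ is the symmetrizer.

Suppose that $C(A)$ has a Hodge decomposition mod $q$, with $q=0$ or $q\ge3$. Let $P$ be the projector onto weight 0. It is the identity on $F_1$. It induces zero on $F_2/F_1$ and on $F_3/F_2$. On $F_4/F_3$ it induces $1\otimes e_3^{(3)}$ if $q=3$, and zero otherwise.

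It follows that $Py'=P^3y'$ lies in $F_1$. But then
$$b(Py')=P(by')=by,$$
so $\xi$ is a boundary in $A$. This contradicts §5.2 and completes the proof of Theorem C. ∎

**Remark.** For a rational $C_\infty$-algebra $V$, the subcomplex $F_1=C^{(0)}$ is a direct summand, so $H_*(V)\to HH_*(V)$ is injective. Hence, for $K=\mathbb Q$, our algebra $A$ is not $A_\infty$-equivalent to any $C_\infty$-algebra. Parts 1 and 2 of Theorem C therefore cover algebras that [HL] cannot reach by any change of model. For *framed* $E_2$-algebras there is a retraction $HH(A)\to A$ (see [MNO]), so our $A$ has no framed refinement either.

## 6. Proof of Theorem D

We use the following facts about factorization homology [AF, §§3, 5].

- For an $E_3$-ring spectrum $A$ and a framed 3-manifold $M$, the spectrum $\int_MA$ is functorial in framed embeddings. It is the coend, over framed disjoint unions of discs, of $A$ with the presheaf $E_M=\Sigma^\infty_+\mathrm{Emb}^{\mathrm{fr}}(-,M)$.
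- The value of $E_M$ on $n$ discs is naturally equivalent to $\Sigma^\infty_+\mathrm{Conf}_n(M)$.
- For $M=S^1\times\mathbb C$ with the product framing, $\int_MA\simeq THH(A)$.
- If $A$ is $E_\infty$, then $\int_MA\simeq M\otimes A$, naturally in $M$.

**The operator.** Take $M=S^1\times\mathbb C$. A tubular neighbourhood of the circle $\{(v^k,v):v\in S^1\}$ gives an orientation-preserving open embedding $c:M\to M$ of degree $k$ on $H_1$.

The derivative of $c$ is classified by an element of $\pi_1GL_3^+(\mathbb R)=\mathbb Z/2$. We can make this element zero by precomposing with $(v,w)\mapsto(v,vw)$ if necessary. A nullhomotopy of the derivative then makes $c$ a framed embedding.

Let $\psi$ be the induced natural self-map of $THH(A)$. If $A$ is $E_\infty$, then $\psi$ is induced by the degree $k$ map of $S^1$, so it is the usual Adams operation.

**Its eigenvalues.** Call a $\mathbb Z[\psi]$-module *good* if each element is killed by a product of factors $\psi-k^i$, $i\ge0$. Good modules are closed under submodules, quotients and extensions. We claim that $H_*(\mathrm{Conf}_n(M);\mathbb Z)$ is good.

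By Poincaré duality we may instead use compactly supported cohomology, on which $c$ acts by extension by zero. The group $H_c^{3n-i}(M^n)\cong H_i(M^n)$ is good, since $c$ acts on it by $k^i$.

Filter $M^n$ by the closed subsets of tuples with at most $r$ distinct entries. The open stratum is $\mathrm{Conf}_n(M)$. The other strata are disjoint unions of copies of $\mathrm{Conf}_r(M)$ with $r<n$. Since $c$ is an open embedding, it preserves each stratum and acts on the associated long exact sequences. The claim follows by induction on $n$.

For $J\subset\mathbb N$, let $\operatorname{Tel}_J$ denote the mapping telescope along a fixed sequence of maps $\psi-k^i$ in which each $i\in J$ occurs infinitely often. On homotopy and homology groups it inverts these maps.

By the claim, each value of $\operatorname{Tel}_{\mathbb N}E_M$ is a connective spectrum with zero integral homology. It is therefore zero. Coends commute with telescopes, so $\operatorname{Tel}_{\mathbb N}THH(A)=0$. This says that $\pi_*THH(A)$ is good.

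**The splitting.** Since $A$ is $p$-local, Lemma 3(1) splits $\pi_*THH(A)$ into weights $j\in\mathbb Z/(p-1)$. Define
$$THH^{(j)}(A)=\operatorname{Tel}_{\{i\,:\,i\not\equiv j\}}THH(A).$$
On homotopy groups this telescope kills the summands of weight different from $j$. By (1), the maps being inverted are already invertible on the summand of weight $j$. Hence the natural map $THH(A)\to\prod_jTHH^{(j)}(A)$ is an isomorphism on homotopy groups. ∎
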